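\documentclass[aps,nofootinbib,eqsecnum]{revtex4-1}
\usepackage{amsmath,slashed}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cP}{{\cal P}}
\newcommand{\cS}{{\cal S}}

\begin{document}

\title{Renormalization group improved pressure for cold and dense QCD beyond four loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use the renormalization group of the soft gluon theory to extend the pressure of cold, unpaired, massless quark matter beyond the recently completed four-loop order. We first show that the hard dense loop action is not renormalized at any order, so that the screening mass squared runs exactly like the pure gauge coupling. We then calculate the running of the leading corrections to this action. Together these results determine the complete $\alpha_s^4\ln^2\alpha_s$ term for any number of colors and flavors. For three of each, with $a=\alpha_s(2\mu)/\pi$, the five-loop contribution to the normalized pressure is $a^4[-\frac{363}{16}\ln^3(3a)+258.402\ln^2(3a)+{\cal O}(\ln a)]$, where the second coefficient is new. For the terms with two quark loops we also sum the next-to-leading logarithms to all orders.
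\end{abstract}

\maketitle

\section{Introduction}

The sign problem keeps lattice simulations away from cold and dense quantum chromodynamics (QCD) \cite{sign}. At high density one relies instead on the weak coupling expansion, which also constrains the equation of state of neutron stars \cite{KK}. Freedman and McLerran obtained the pressure at next-to-next-to-leading order (NNLO) \cite{FM}. The N3LO logarithms were found in Refs.~\cite{G18,G21,G23}, and two groups have now supplied the hard four-loop term \cite{G26,ADK}. For $N_f$ massless flavors with chemical potential $\mu$, let
\begin{equation}
a=\frac{\alpha_s(2\mu)}{\pi},\qquad L=\ln(N_fa),\qquad P_{fg}=\frac{N_cN_f\mu^4}{12\pi^2},
\end{equation}
in the $\overline{\rm MS}$ scheme. For $N_c=N_f=3$ the state of the art is \cite{ADK}
\begin{equation}
\frac{P_{\rm N3LO}}{P_{fg}}=1-2a-a^2(3L+15.00621)+a^3\Big[\frac{33}{4}L^2-59.40019\,L-198.94(5)\Big].
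\label{N3LO}
\end{equation}

Renormalization group (RG) methods aim to anticipate the higher orders. Kneur, Pinto and Restrepo \cite{KPR} applied RG optimized perturbation theory (RGOPT) at NLO. They found a milder scale dependence than in the plain expansion, and values closer to its higher orders. That construction has since reached NNLO \cite{FK24}. Being variational, it does not fix the true coefficients beyond its input order. Fernandez and Kneur \cite{FK} did obtain exact information at all orders, by summing the leading logarithms (LL) $a^nL^{n-1}$. They also summed a soft part of the next-to-leading logarithms (NLL). That sum leaves out the mixed soft-hard terms, and it borrows its two-loop mass anomalous dimension from a different operator. To our knowledge no complete NLL coefficient is known beyond Eq.~(\ref{N3LO}).

Here we determine the first one, that of $a^4L^2$. As was done for hot QCD \cite{KLRS}, we extract the logarithms from the ultraviolet divergences of an effective theory. We work within the hard-soft factorization of Refs.~\cite{G21,G23} and ignore pairing, which is exponentially small.

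In Sec.~II we review the soft RG and show that the hard dense loop (HDL) action is finite. In Sec.~III we evaluate the running of the corrections to it. The resummation and the results are given in Sec.~IV, and Sec.~V contains our conclusions.

\section{Reviewing the soft RG with hard dense loops}

We work in Euclidean space with $D_\mu=\partial_\mu-iA_\mu$ and dimensional regularization. Integrating out the scale $\mu$ leaves
\begin{equation}
S=\frac{1}{4g^2}\int F^a_{\mu\nu}F^a_{\mu\nu}+S_2+S_3+S_4+\delta S_2+\dots
\label{S}
\end{equation}
Here $S_j\propto\mu^{4-j}$ comes from the quark determinant, and $\delta S_2$ is the two-loop term of order $\mu^2$. At the scale $M=2\mu e^{-\ell}$, the coupling $a_\ell=g^2/4\pi^2$ obeys
\begin{equation}
\frac{da_\ell}{d\ell}=\beta_0a_\ell^2+\beta_1a_\ell^3,\qquad
\beta_0=\frac{11C_A}{6},\qquad\beta_1=\frac{17C_A^2}{12},\qquad a_0=a .
\label{beta}
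\end{equation}

For a unit vector ${\bf n}$ let $v=(1,i{\bf n})$ and $\bar v=(1,-i{\bf n})$, and let $\int_n$ be the average over ${\bf n}$. The HDL action is defined by \cite{HDL}
\begin{equation}
\frac{\delta S_2}{\delta A_\mu}=\chi\int_nv_\mu W_n,\qquad
v\cdot D\,W_n=v_\mu F_{\mu0},\qquad\chi=\frac{N_f\mu^2}{2\pi^2}.
\label{W}
\end{equation}
To linear order $W_n=w_n\cdot A$, with $w_{n\mu}=\delta_{\mu0}-K_0v_\mu/z$ and $z=v\cdot K=K_0+ik_n$. The self-energy is $m^2H_{\mu\nu}$, where $m^2=g^2\chi$ and $H_{\mu\nu}=\int_nv_\mu w_{n\nu}$. With $c=\cos\phi=|K_0|/K$ and $s=\sin\phi$, its eigenvalues are
\begin{equation}
H_L=\frac{1-U}{s^2},\qquad H_T=\frac{1-H_L}{2},\qquad U=\int_n\frac{K_0}{z}=\phi\cot\phi .
\label{H}
\end{equation}
Brackets will denote the average over the direction of $K$. It is taken first over $\hat{\bf k}$ at $K_0\ne0$, as the unexpanded quark denominators prescribe, and then with $\frac4\pi\int_0^{\pi/2}s^2d\phi$. One has $\av U=\av{\tr H^2}=\frac12$. The ring sum is \cite{FK}
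\begin{equation}
P_{\rm ring}=\frac{(N_c^2-1)m^4}{64\pi^2}\Big[2\av{\tr H^2}\ln\frac Mm+C_{11}\Big],\qquad C_{11}=1.17201 .
\label{ring}
\end{equation}

We need the running of $m$ at two loops. At one loop $m^2\propto g^2$ \cite{ABPS,FK}, and we now show that this holds at every order. The starting point is the two-dimensional form of $S_2$ \cite{EN}. Equation~(\ref{W}) is solved by $W_n=A_0-(v\cdot D)^{-1}\partial_0\,v\cdot A$. Since $\partial_0=\frac12(v+\bar v)\cdot\partial$, the nonlocal part of $W_n$ is $-\frac12(v\cdot D)^{-1}\bar v\cdot\partial\,v\cdot A$. This is proportional to the current of a chiral fermion with Lagrangian $\psi^\dagger v\cdot D\psi$. Pairing ${\bf n}$ with $-{\bf n}$, we see that $S_2$ is proportional to the logarithm of the gauge invariant Dirac determinant on the plane spanned by time and ${\bf n}$, summed over all such planes.

One insertion of $S_2$ therefore gives the graphs with exactly one fermion loop in a {\em local} theory, namely Yang-Mills fields coupled to fermions on a plane. (Supersymmetric defects of this kind were studied in Ref.~\cite{BGP}.) The counterterms are local operators on the plane, of dimension at most two. They must be invariant under rotations in the plane, which are a symmetry because quarks and gluons have the same speed. The single loop has a definite chirality, so $\psi^\dagger\psi$, $\psi^\dagger D_\perp\psi$, $\psi^\dagger\bar v\cdot D\psi$ and the four-fermion terms all carry spin and are excluded. There remains $\psi^\dagger v\cdot D\psi$, a field rescaling that cancels in a closed loop. A purely gluonic counterterm would be a local gauge invariant of dimension two, and none exists. Hence $\chi$ is not renormalized:
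\begin{equation}
m^2(M)=\chi\,g^2(M)\qquad\text{to all orders.}
\label{NR}
\end{equation}
In the notation of Ref.~\cite{FK} this gives $(4\pi)^4\gamma_1^g=34N_c^2/3$, in place of the value $77N_c^2/12$ adopted there. With two insertions of $S_2$ the only new divergence has dimension zero, and is a vacuum energy proportional to $\chi^2$.

Next we identify the graphs that matter. A graph with $j$ soft loops gives at most $L^j$. The first loop is of order $a^2\mu^4$. Each further loop, and each insertion of $\delta S_2$ or $S_4$, costs a factor $a$. The term $S_3$ is odd under charge conjugation and has no two-gluon vertex. It enters in pairs, at a cost $a$ per pair. Thus $a^4L^2$ arises only from three-loop graphs built on $S_2$, and from two-loop graphs with one $\delta S_2$, one $S_4$ or two $S_3$. In both cases the subdivergences fix this term.

Write the corrected self-energy as $m^2(H+\delta H)+K^2h$. The logarithm in Eq.~(\ref{ring}) is then multiplied by $1+Y$, where
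\begin{equation}
Y=4\av{\tr(H\,\delta H-H^2h)} .
\label{Y}
\end{equation}
Integrating the running of the vacuum energy from $M=2\mu$ to $M=m(M)$ gives
\begin{align}
\frac{P-P_{\rm hard}}{P_{fg}}&=\frac32C_FN_f\Big\{\int_0^{\ell_*}d\ell\,a_\ell^2\,[1+\kappa a_\ell+Y(\ell)]+C_{11}a_{\ell_*}^2\Big\},\nonumber\\
\ell_*&=-\tfrac12\ln(N_fa_{\ell_*}/2).
\label{master}
\end{align}
Here $P_{\rm hard}$ is a series in $a$ without logarithms, and $\kappa\propto C_A$ comes from the two-loop vacuum divergence of Ref.~\cite{G21}. The omitted terms are beyond NLL. Keeping only the first term of the integrand returns the LL sum of Ref.~\cite{FK}. Given Eq.~(\ref{NR}), the only missing ingredient of $a^4L^2$ is $dY/d\ell$ at order $a^2$.

\section{RG evaluation of the corrections to hard dense loops}

\subsection{Matching at the hard scale}

A soft field displaces the Fermi momentum at ${\bf n}$ by the color matrix $\pm iW_n$. The correction of order $\mu^2$ is therefore the Landau energy functional \cite{BC},
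\begin{equation}
\delta S_2=2\frac{\delta k_F}{\mu}S_2-\frac\chi2\int d^4x\Big[\delta v\int_nW_n^aW_n^a+\int_n\int_{n'}f(y)W_n^aW_{n'}^a\Big].
\label{Landau}
\end{equation}
Here $1+\delta v$ is the Fermi velocity, $f$ is the adjoint Landau function, and $y=(1-{\bf n}\cdot{\bf n}')/2=v\cdot v'/2$. We denote the singlet function by $f^s$, and the Legendre moments by $f_l=\int_0^1dy\,fP_l(1-2y)$. Exchange of a static gluon with $k^2=4\mu^2y$ gives
\begin{equation}
f^{\rm ex}=C\,\frac{a}{2y}\Big[\frac{1+y}{1+\Pi_T/k^2}-\frac{1-y}{1+\Pi_L/k^2}\Big],
\label{fex}
\end{equation}
with $C=C_F$ for the singlet and $C=C_1\equiv C_F-C_A/2$ for the adjoint. Lorentz invariance and the compressibility relation \cite{BC} require, respectively,
\begin{equation}
\delta v+f_1^s=\delta k_F/\mu,\qquad\delta v+f^s_0=-\delta k_F/\mu .
\label{BC}
\end{equation}
At lowest order, therefore,
\begin{equation}
f=C_1a,\qquad\delta v=\frac{\delta k_F}{\mu}=-\frac{C_Fa}{2},\qquad
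h_{T,L}=\frac{N_fa_\ell}{3}\Big(U-\frac{H_{T,L}}2\Big).
\label{match}
\end{equation}
The last expression is the known two-point function of $S_4$ \cite{SE}.

We compute the one-loop divergences in the background Feynman gauge \cite{Abbott}. With $\cP=-iD$, the fluctuation $\eta_\mu$ has the propagator $G=g^2(\cP^2+2iF)^{-1}$. If $S_q''$ is the second variation of the quark terms in Eq.~(\ref{S}), we need $\frac12\Tr GS_q''-\frac14\Tr(GS_q'')^2$. Logarithms are extracted with $\int_KK^{-4}=\ell/8\pi^2$ or $\int dr/r=\ell$. We abbreviate $u=N_fa^2$.

\subsection{One insertion of $\delta S_2$}

Varying Eq.~(\ref{W}) gives
\begin{equation}
\delta W_n=\eta_0-(v\cdot D)^{-1}(D_0+iW_n)\,v\cdot\eta .
\end{equation}
The second variation involves only $v\cdot\eta$. Its contraction is finite, because $v^2=0$ and $v_\mu v_\nu F_{\mu\nu}=0$.

By Eq.~(\ref{W}), $D_0+iW_n$ commutes with $v\cdot D$, so the two define a flat connection in the plane. For a separation $r=(\tau,\sigma{\bf n})$ put $\zeta=\tau+i\sigma$. Then $(v\cdot D)^{-1}$ is the free propagator times the parallel transporter of this connection. Factoring out the straight Wilson line, which cancels against that of $G$, we have
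\begin{equation}
(v\cdot D)^{-1}=\frac{\delta^2(r_\perp)}{2\pi\zeta}\,e^{-i\zeta W_n}
\label{eik}
\end{equation}
up to gradients of $W_n$. In momentum space the phase acts as $\exp(2W_n\partial_{\bar z})$. Since $\partial_{\bar z}z^{-1}=\pi\delta^2(z)$, with $\delta^2(z)=\delta(K_0)\delta(k_n)$,
\begin{equation}
\frac{K_0}{z}\to\frac{K_0}{z}+\frac{W_n}{z}+\pi W_n^2\,\delta^2(z)+\dots
\end{equation}
Contracting two variations now gives
\begin{equation}
\overline{\delta W_n^a\delta W_{n'}^a}=\frac{C_Aa\ell}{2}\Big[\av\rho\,W_n^aW_{n'}^a-W_n^aW_n^a-W_{n'}^aW_{n'}^a\Big],\qquad\rho=\frac{K^2\,v\cdot v'}{zz'} .
\end{equation}
A Feynman parameter turns $zz'$ into $(K_0+i{\bf b}\cdot{\bf k})^2$, with $b^2=1-y+yx^2$. The $\hat{\bf k}$ average of its inverse is $1/(K_0^2+b^2k^2)$, so that
\begin{equation}
\av\rho=2y\int_0^1\frac{2\,dx}{b(1+b)}=-2\ln(1-y).
\end{equation}
Inserting this in Eq.~(\ref{Landau}), we obtain
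\begin{equation}
\frac{df}{d\ell}=-C_Aa_\ell\ln(1-y)\,f,\qquad\frac{d\,\delta v}{d\ell}=-C_Aa_\ell\,(\delta v+f_0).
\label{flowB}
\end{equation}

\subsection{Two quark loops: $S_2S_4$ and $S_3S_3$}

These divergences have dimension two. They contain no gradients or field strengths, so they again take the form (\ref{Landau}). We may thus evaluate them on a uniformly deformed Fermi sea, where they reduce to the ring energy $-\frac14\int_K\tr\Pi^2/K^4$. The undeformed sea has $P/P_{fg}\ni\frac32C_Fu\ell$, and $k_F^3\propto\partial P/\partial\mu$ gives
\begin{equation}
\delta k_F/\mu=\tfrac12C_Fu\ell .
\label{kF}
\end{equation}

The Landau function is the second variation of the ring energy. When both variations act on the same loop, one obtains Eq.~(\ref{fex}) at first order in $\Pi$. The static values are $\Pi_T=0$ and $\Pi_L/k^2=N_fa(\frac1{2y}-\frac16)$, so $f^{\rm ex}\ni Cu(\frac1{4y^2}-\frac1{3y})$. Using $P_l(1-2y)=1-l(l+1)y+\dots$ and $\int dy/y=2\ell$, we find
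\begin{equation}
f_l^{\rm ex}=-Cu\ell\,\big[\tfrac23+\tfrac12l(l+1)\big].
\label{peak}
\end{equation}

When the variations act on different loops, we need the forward amplitude of a quark with momentum $p=\nu v$, where $\nu^2=-\mu^2$:
\begin{align}
{\cal C}_{\alpha\beta}&=\frac{2p_\alpha p_\beta+p_\alpha K_\beta+K_\alpha p_\beta-\delta_{\alpha\beta}\,p\cdot K}{2p\cdot K+K^2}
=\frac{\nu v_\alpha v_\beta}{z}-\frac{T_{\alpha\beta}}{2+K^2/\nu z},\nonumber\\
T_{\alpha\beta}&=\delta_{\alpha\beta}-\frac{v_\alpha K_\beta+K_\alpha v_\beta}{z}+\frac{K^2v_\alpha v_\beta}{z^2}.
\end{align}
A displacement $\delta k^c({\bf n})$ changes the self-energy by
\begin{equation}
\delta\Pi^{ab}=-\frac{m^2}{\mu}\int_n\delta k^c\,\big(d^{abc}{\cal C}_{\rm even}+if^{abc}{\cal C}_{\rm odd}\big),
\end{equation}
where the parity refers to $K$ and the normalization follows from $H=\frac12\int_nT$. The contractions are $\tr TT'=2-2\rho+\rho^2$ and $K^2\,v\cdot T'\cdot v=z^2(\rho^2-2\rho)$. Equating the logarithmic part of the energy to $\frac\chi2\int_n\int_{n'}f\,\delta k^c\delta k'^c$ gives
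\begin{equation}
f^{\rm box}=-\frac{u\ell}{8}\big[(8C_F-3C_A)B_++C_AB_-\big],
\label{box}
\end{equation}
with $B_+=\av{2-2\rho+\rho^2}$ and $B_-=2\av{(\rho^2-2\rho)z/z'}$. For the singlet the bracket is $4C_FB_+$.

The terms with $\rho^2$ involve $\av{K^4/(z^jz'^{4-j})}$ and need care. A Feynman parameter leads to $\partial_{K_0}^2(K_0^2+b^2k^2)^{-1}$. This is a total derivative of degree $-4$, whose average vanishes unless $b=0$. The result is thus supported at ${\bf n}'=-{\bf n}$. There the pinch scales as $|{\bf n}+{\bf n}'|^{-2}$, which allows a delta function $\delta_\pi$, normalized by $\int_{n'}\delta_\pi=1$, but none of its derivatives. Its weight follows by averaging first over ${\bf n}$ and ${\bf n}'$. With $\int_nz^{-2}=1/K^2$ and $\int_nz^{-3}=K_0/K^4$, the weight is $1$ for $j=2$ and $\av U=\frac12$ for $j=1$. Hence
\begin{equation}
B_+=2+4\ln(1-y)+4\delta_\pi,\qquad B_-=4\delta_\pi-8y .
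\label{Bpm}
\end{equation}

Equations (\ref{peak})--(\ref{Bpm}) give $f_0^s=-\frac53C_Fu\ell$ and $f_1^s=-\frac23C_Fu\ell$. With Eq.~(\ref{kF}), {\em both} relations (\ref{BC}) then yield
\begin{equation}
\delta v=\tfrac76C_Fu\ell .
\label{dv}
\end{equation}
Their agreement tests the backward delta function and the $l(l+1)$ term.

\subsection{One insertion of $S_4$}

Here we need the term of order $\mu^0$ quadratic in a background of momentum $Q$. The background can be taken diagonal in color. Quarks then have charges $e_i$ and $e_j$, and the gluon has charge $e=e_i-e_j$. With $\cS=\slashed\cP^{-1}$,
\begin{equation}
\tfrac12\Tr GS_q''=\frac{N_f}2\sum_{ij}t_{ij}\int\tr[\cS_i\gamma_\mu\cS_j\gamma_\nu]\,G_{\mu\nu},\qquad t_{ij}=T^a_{ij}T^a_{ji}.
\label{sun}
\end{equation}
The color sums are $\sum t_{ij}e_ie_j=C_1/2$ and $\sum t_{ij}e^2=C_A/2$. We write $E_i=F_{0i}$, $F^2=2(E^2+B^2)$, $j_\nu=\partial_\mu F_{\mu\nu}$ and $\Theta_{\alpha\beta}=F_{\alpha\nu}F_{\beta\nu}$. A vector used as an index denotes contraction. We expand $G$ about $G_0=\cP^{-2}$ in the spin term $2ieF$. Each piece is quoted in units of $N_fg^2t_{ij}\ell/64\pi^4$.

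The propagator $\cS$ has a part with three Dirac matrices. At first order it is
\begin{equation}
\cS^A_i=-\frac{ie_i}{2}\gamma^{\alpha\mu\nu}P_\alpha F_{\mu\nu}\,{\cal B}(P),\qquad
{\cal B}(P)=\frac1{(P+Q/2)^2(P-Q/2)^2}.
\end{equation}
Near the Fermi surface $P^2\simeq2\nu z$, where $z$ now refers to the residual momentum. Partial fractions then give, for $Q\to0$,
\begin{equation}
{\cal B}\simeq-\frac1{4\mu^2}\Big[{\rm PV}\frac1{z^2}-\pi R\,\delta^2(z)\Big],\qquad R=\frac{\bar v\cdot Q}{v\cdot Q}.
\label{calB}
\end{equation}

{\em No spin insertion.} We use $\tr[\cS_i\gamma_\mu\cS_j\gamma_\mu]=4\,\tr\cS_i^A\cS_j^A-2\,\tr\cS_i\cS_j$. In the first term
\begin{equation}
\tr\cS_i^A\cS_j^A=e_ie_j{\cal B}{\cal B}'\,(2P\cdot P'F^2-4\Theta_{PP'})\simeq4\mu^2e_ie_j{\cal B}{\cal B}'\,\Theta_{vv}.
\end{equation}
The bracket in Eq.~(\ref{calB}) has the planar Fourier transform $-(\bar\zeta/\zeta+R)/4\pi$. Its square is integrated over the plane against $G_0=1/4\pi^2r^2$, with the Fermi surface measure $(\mu^2/\pi)\int_n$. Only $R^2$ survives the angular integral, leaving
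\begin{equation}
\Gamma_A=e_ie_j\int_nR^2\,\Theta_{vv}.
\label{GA}
\end{equation}

For the second term put $\Delta=\slashed\cP^{-2}$. For a scalar field $\eta$ one has the identity
\begin{equation}
\Tr\eta\cS\eta\cS=\Tr\eta^2\Delta+\tfrac12\Tr[\slashed\cP,\eta]\Delta[\slashed\cP,\eta]\Delta .
\end{equation}
It replaces $-2\,\tr[\cS_i\cS_j]G_0$ by $\tr[\Delta_i\gamma_\mu\Delta_j\gamma_\nu]\,\cP_\mu G_0\cP_\nu$, since $G_0$ has no logarithm at coincident points. No large momentum is left in the numerator. The spin terms of $\Delta$ are therefore suppressed by $1/\mu$, and Eq.~(\ref{eik}) suffices:
\begin{equation}
\Delta_i(-r)\Delta_j(r)=-\int_n\frac{\delta^2(r_\perp)}{16\pi^3\zeta^2}\,(1+ie\zeta W_n+\dots).
\end{equation}
Moreover $\cP_\mu G_0\cP_\mu=1-\frac12[\cP_\mu,[\cP_\mu,G_0]]$. Once the Wilson line is factored out, each commutator acts as $-i(\partial_\mu+ieF_{\mu\nu}r_\nu)$. At $r\neq0$ this gives $(ie\,j\cdot r-e^2\Theta_{rr})/8\pi^2r^2$. In the plane $r=\frac12(\zeta\bar v+\bar\zeta v)$, and the angular integral selects $\zeta^2$. Thus
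\begin{equation}
\Gamma_0=e^2\int_n\big(W_n\,\bar v\cdot j+\tfrac12\Theta_{\bar v\bar v}\big).
\end{equation}

{\em One spin insertion.} Only the interference of $\cS^A$ with a free propagator is antisymmetric in $\mu\nu$. With $P'=P-K$ it gives
\begin{equation}
\Gamma_1=-2e^2(2F^2X_{\alpha\alpha}-4\Theta_{\alpha\beta}X_{\alpha\beta}),\qquad
X_{\alpha\beta}=8\pi^2\Big\langle\int_P{\cal B}(P)\frac{P_\alpha P'_\beta}{P'^2}\Big\rangle .
\end{equation}
We split ${\cal B}$ into its static limit, $R=-1$, and the remainder $\pi\delta^2(z)Q_0/(2\mu^2\,v\cdot Q)$. In the remainder $P=\nu v$, and the $\mu^0$ term of $P_\alpha P_\beta'/P'^2$ is
\begin{equation}
\frac{v_\alpha K_\beta}{2\,v\cdot K}-\frac{K^2v_\alpha v_\beta}{4(v\cdot K)^2}.
\end{equation}
Its average is $\frac14v_\alpha(\bar v-v)_\beta$, and it enters $X$ with the weight $\int_nQ_0/v\cdot Q$.

The same splitting gives the scalar bubble, $8\pi^2\int_P1/(P^2P'^2)=I_0+U$. Here $I_0=1/(4-D)$ in $D$ dimensions at the scale $2\mu$. For the static part we integrate $P_\alpha/P^4=-\frac12\partial_\alpha P^{-2}$ by parts. This is also valid for $X_{00}$, which does not depend on $R$. Using $\av{k\partial_kU}=-\frac14$,
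\begin{equation}
X^{\rm st}_{\alpha\beta}=\tfrac14\av{\partial_\alpha[K_\beta(I_0+U)]}
=\tfrac14\,{\rm diag}\big(I_0+\tfrac34,\,I_0+\tfrac5{12},\,\dots\big).
\end{equation}
The $D$-dimensional trace is $I_0+\frac14$. Altogether
\begin{equation}
\Gamma_1=e^2\Big[-2I_0F^2+\frac{E^2-B^2}3-2\int_n\frac{Q_0}{v\cdot Q}\big(F^2-\Theta_{v\bar v}+\Theta_{vv}\big)\Big].
\end{equation}

{\em Two spin insertions.} Now $G_{\mu\nu}=4g^2e^2\Theta_{\mu\nu}/K^6$ multiplies the free quark loop. The $\mu^0$ part of that loop is \cite{SE}
\begin{equation}
\frac{K^2}{6\pi^2}\Big[(I_0+U)\Big(\delta_{\mu\nu}-\frac{K_\mu K_\nu}{K^2}\Big)-\frac{H_{\mu\nu}}2\Big].
\end{equation}
Since $\av{Us^2}=\frac5{16}$, the bracket averages to $\frac34I_0\delta_{\mu\nu}+\frac1{16}{\rm diag}(1,5,5,5)$. Hence
\begin{equation}
\Gamma_2=e^2\big(2I_0F^2+E^2+\tfrac53B^2\big).
\label{G2}
\end{equation}
The pole $I_0$ cancels between $\Gamma_1$ and $\Gamma_2$, as it must, because the one-loop running of $1/g^2$ does not depend on $g$.

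We now set $Q^2=1$ and choose a unit polarization $\varepsilon\perp Q$. Then $\Theta_{\alpha\beta}=Q_\alpha Q_\beta+\varepsilon_\alpha\varepsilon_\beta$, $F^2=2$ and $j=-\varepsilon$. The pair $(\varepsilon_0^2,H)$ equals $(0,H_T)$ or $(s^2,H_L)$. With $z=v\cdot Q$, the required averages are
\begin{equation}
c\int_n\frac{v\cdot\varepsilon}{z}=\varepsilon_0(1-H),\qquad
c\int_n\frac{(v\cdot\varepsilon)^2}{z}=\varepsilon_0^2-H,\qquad
\int_n\frac{(v\cdot\varepsilon)^2}{z^2}=2H-1 .
\end{equation}
The sum $\Gamma_A+\Gamma_0+\Gamma_1+\Gamma_2$ then adds to $h$ the term
\begin{align}
\delta h&=\frac{u\ell}4\,(C_1{\cal A}+C_A{\cal N}),\label{dh}\\
{\cal A}&=(8c^2+4)H-\tfrac83(c^2+\varepsilon_0^2)-\tfrac23,\nonumber\\
{\cal N}&=(5-6\varepsilon_0^2)H-4U+\tfrac23(c^2+\varepsilon_0^2)+1 .\nonumber
\end{align}

The static limit provides an independent test. At $c=0$ we have
\begin{equation}
\delta h_T=-\frac{u\ell}6(C_F-2C_A),\qquad\delta h_L=\frac{u\ell}{6}\Big(C_F+\frac{C_A}2\Big).
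\label{static}
\end{equation}
In the two-loop thermal self-energies, Eqs.~(C.9) and (C.10) of Ref.~\cite{MS}, this logarithm sits in the product $I_2^0\hat I_2^0$ of a bosonic and a fermionic tadpole. For $D=4-2\epsilon$ its Feynman gauge coefficients are $\frac43\epsilon N_f$ times $-(C_F-2C_A)$ and $C_F-C_A/2$. Renormalizing the gauge parameter in their Eq.~(C.4) adds $C_A$ to the latter. With $16\pi^2I_2^0\to1/\epsilon+2\ell$ and $16\pi^2\hat I_2^0\to1/\epsilon$, both entries of Eq.~(\ref{static}) are reproduced.

Finally, the $1/\mu$ expansion is not uniform when both gluon frequencies $\omega$ of a two-loop graph are much smaller than their momenta. We must check that the scale $\omega\sim k^2/\mu$ supplies no further logarithm. The three- and four-gluon vertices of $S_2$ scale as $\omega$ and $\omega^0$, each power of $1/\mu$ brings at most one $1/\omega$, and the measure is $\omega\,d\omega$. Only the figure-eight graph with an $S_4$ vertex is therefore marginal. Its uncrossed ordering factorizes into scaleless tadpoles. In the crossed one, four chiral propagators are expanded to second order in a shift of $k_n$. The coefficient of $d\omega/\omega$ is then the circular average of $\sigma^2/\zeta^4$, which is zero.

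\section{Resummation procedure and results}

\subsection{Angular integrals}

By Eqs.~(\ref{Y}) and (\ref{Landau}), the Landau parameters contribute
\begin{equation}
Y=4\frac{\delta k_F}{\mu}-4\,\delta v\,Z(0)-4\int_0^1dy\,f(y)Z(y),\qquad Z=\av{w_n\cdot H\cdot w_{n'}}.
\label{YZ}
\end{equation}
Resolving $H$ into its eigenvalues gives
\begin{equation}
Z=\Big\langle H_T(1-2U+2yJ)+\frac{H_L-H_T}{s^2}(1-2U+J)\Big\rangle .
\end{equation}
Here $J$ is the $\hat{\bf k}$ average of $K_0^2/zz'$. The Feynman parameter of Sec.~III\,B gives $J=c^2\sum_j\omega_j(ys^2)^j$, with $\omega_j=(2j)!!/(2j+1)!!$. The elementary integrals
\begin{equation}
\av{s^{2j}}=\frac1{(j+1)\omega_j},\qquad\av{s^{2j}H_L}=\frac{1-\omega_j}{j\,\omega_j}\quad(j\ge1),\qquad\av{s^2H_L^2}=2-\frac{\pi^2}6,
\label{mom}
\end{equation}
together with $\av{\tr H^2}=\frac12$, then yield
\begin{equation}
Z=\frac{\pi^2}6-\frac32+\sum_{j\ge1}\frac{1-\omega_j}{2j^2}y^j
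=\frac{\pi^2}6+\frac12+\frac12{\rm Li}_2(y)-\theta\cot\frac\theta2-\frac{\theta^2}4,
\end{equation}
where $y=\sin^2(\theta/2)$. The structures met in Sec.~III contribute to $Y$ as follows:
\begin{equation}
\begin{array}{c|cccccc}
&\delta v=1&f=\delta_\pi&f_l=l(l+1)&f=1&f=2y&f=\ln(1-y)\\\hline
Y&6-\frac{2\pi^2}3&-2&\frac23&\frac{\pi^2}2-6&\frac{\pi^2}8-\frac52&\Xi
\end{array}
\label{table}
\end{equation}
The first three entries are $-4Z(0)$, $-4Z(1)$ and $4Z'(0)$. For the last one we use
\begin{align}
\int_0^1dy\,{\rm Li}_2(y)\ln(1-y)&=3-\frac{\pi^2}6-2\zeta(3),\nonumber\\
\int_0^1dy\Big(\theta\cot\frac\theta2+\frac{\theta^2}4\Big)\ln(1-y)&=\frac72+\frac{\pi^2}4-\frac{3\pi^2}4\ln2-\frac{21}8\zeta(3),
\end{align}
which give
\begin{equation}
\Xi=10+2\pi^2-3\pi^2\ln2-\tfrac{13}2\zeta(3)=1.40257 .
\end{equation}

The entries $f=1$ and $f=2y$ equal $-4\av{s^2H_L^3}$ and $-4\av{\tr H^3}$. Combined with Eqs.~(\ref{H}) and (\ref{mom}), they fix the remaining moments algebraically:
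\begin{equation}
\av{U\,\tr H^2}=\frac{\pi^2}{48},\qquad\av{c^2\,\tr H^2}=\frac{2\pi^2-19}8,\qquad\av{c^2\,\tr H^3}=\frac{3\pi^2-29}{16}.
\end{equation}
It follows that
\begin{equation}
\av{\tr H^2{\cal A}}=\frac{83\pi^2}{72}-\frac{34}3,\qquad\av{\tr H^2{\cal N}}=\frac{163\pi^2}{288}-\frac{45}8 .
\label{AN}
\end{equation}

\subsection{Four-loop order}

Write $Y(\ell)=Y_Fa+Y_ha_\ell+Y'a^2\ell+\dots$. The matching conditions (\ref{match}) give
\begin{equation}
Y_F=C_F\Big(\frac{5\pi^2}6-11\Big)+C_A\Big(3-\frac{\pi^2}4\Big),\qquad
Y_h=N_f\Big(\frac5{12}-\frac{7\pi^2}{144}\Big).
\label{YF}
\end{equation}
Put $\lambda=-L/2$. In Eq.~(\ref{master}) we insert
\begin{equation}
a_\ell=a+\beta_0a^2\ell+a^3(\beta_0^2\ell^2+\beta_1\ell)+\dots,\qquad
\ell_*=\lambda+\tfrac12\ln2-\tfrac12\ln(a_{\ell_*}/a).
\end{equation}
The LL and NLL terms through order $a^4$ are
\begin{equation}
\frac{P}{P_{fg}}\ni\frac32C_FN_f\big[a^2\lambda+a^3(\beta_0\lambda^2+n_3\lambda)+a^4(\beta_0^2\lambda^3+n_4\lambda^2)\big],
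\label{logs}
\end{equation}
where
\begin{align}
n_3&=\kappa+Y_h+Y_F+\beta_0\big(2C_{11}-\tfrac12+\ln2\big),\label{n3}\\
n_4&=\beta_1+\tfrac32\beta_0(\kappa+Y_h)+\beta_0Y_F+\tfrac12Y'+\beta_0^2\big(3C_{11}-\tfrac54+\tfrac32\ln2\big).
\end{align}

The known value of $n_3$ tests the matching and the function $Z$. The $C_F$ and $N_f$ terms of Eq.~(\ref{YF}) are exactly those needed to cancel the hard four-loop pole in Eq.~(10) of Ref.~\cite{ADK}. For $N_c=N_f=3$, the soft constant $p_{-1}=1.50731$ of Ref.~\cite{G21} contributes $6\pi p_{-1}-\beta_0(2C_{11}-\frac12-\ln2)=22.0823$ to $n_3$ after mass renormalization. Adding $Y_F+Y_h=-2.2920$ gives $n_3/3=6.5968$, the value found in Ref.~\cite{G23} from the same input. Below we use the more precise $3n_3=59.40019$ of Eq.~(\ref{N3LO}).

\subsection{Five-loop order and beyond}

We now insert the divergences of Secs.~III\,B, C and D into Eqs.~(\ref{Y}), (\ref{table}) and (\ref{AN}). They give $Y'=Y'_B+Y'_C+Y'_D$, with
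\begin{align}
Y'_B&=-C_A\Big[C_1\Xi+(C_F-C_A)\Big(3-\frac{\pi^2}3\Big)\Big],\nonumber\\
\frac{Y'_C}{N_f}&=C_F\Big(9-\frac{7\pi^2}9\Big)-C_1\Big(\frac{13}3-\frac{4\pi^2}9\Big)
-\frac{8C_F-3C_A}8(\pi^2-20+4\Xi)+\frac{C_A}{16}(\pi^2-4),\nonumber\\
\frac{Y'_D}{N_f}&=C_F\Big(\frac{34}3-\frac{83\pi^2}{72}\Big)+\frac{C_A}{96}(\pi^2-4).
\label{Yp}
\end{align}
Eliminating $\kappa$ with Eq.~(\ref{n3}), we arrive at our main result,
\begin{equation}
n_4=\tfrac32\beta_0n_3+\beta_1-\tfrac12\beta_0^2-\tfrac12\beta_0Y_F+\tfrac12Y' .
\label{main}
\end{equation}
Since $n_3$ is known for all $N_c$ and $N_f$ \cite{G26}, this fixes the $a^4L^2$ term in general.

For $N_c=N_f=3$ one has $Y_F=\frac{13\pi^2}{36}-\frac{17}3$ and $Y'=\frac{867}8-\frac{2759\pi^2}{288}-2\Xi$. Therefore
\begin{equation}
n_4=\frac{33}4n_3+\frac{2755}{48}-\frac{4483\pi^2}{576}+3\pi^2\ln2+\frac{13}2\zeta(3)=172.268,
\end{equation}
and the pressure becomes
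\begin{equation}
\boxed{\;\frac P{P_{fg}}=\frac{P_{\rm N3LO}}{P_{fg}}+a^4\Big[-\frac{363}{16}L^3+258.402\,L^2\Big]+{\cal O}(a^4L)\;}
\label{final}
\end{equation}
The $L^3$ term agrees with Ref.~\cite{FK}. If the series is re-expanded in $\alpha_s(2X\mu)$, the $L^2$ coefficient gains $\frac{891}8\ln X$. The residual scale dependence is then of order $a^4L$. It is of order $a^4L^2$ for the N3LO pressure, while RGOPT guarantees scale invariance only up to terms of order $a^2$ at NLO and $a^3$ at NNLO.

As an illustration, take $\mu=1$~GeV and $\alpha_s(2\,{\rm GeV})=0.2994$, as in Ref.~\cite{G26}. The whole $a^3$ term of $P/P_{fg}$ is then $-0.097$, the $a^4L^3$ term is $+0.004$, and the new term is $+0.033$. Since $L=-1.25$ is not large here, the unknown $a^4L$ and $a^4$ terms may be comparable. These numbers therefore do not establish a smaller uncertainty at this density.

The terms with two quark loops are those of order $N_f^2$ in $P$ at fixed $L$. For them the NLL series can be summed completely. Any soft graph with $S_3$ or $S_4$ needs a third quark loop to supply a scale, so only Eq.~(\ref{flowB}) is involved. With $t=\frac3{11}\ln(a_\ell/a)$ its solution is
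\begin{equation}
f=C_1a\,(1-y)^{-2t},\qquad
\delta v=-a\,e^{-2t}\Big[\frac{C_F}2+2C_1\int_0^t\frac{e^{2t'}dt'}{1-2t'}\Big],\qquad
\frac{\delta k_F}\mu=-\frac{C_Fa}2 .
\end{equation}
Inserted in Eqs.~(\ref{YZ}) and (\ref{master}), with $\kappa$ taken from Eq.~(\ref{n3}), these expressions generate every term $N_f^2a^nL^{n-2}$ with $n\ge3$.

\section{Conclusions}

We have obtained the complete $\alpha_s^4\ln^2\alpha_s$ term of the cold quark matter pressure, Eqs.~(\ref{main}) and (\ref{final}). It lies beyond both the four-loop result and the LL resummation, and it involves no variational parameter. Two ingredients were needed. The first is the finiteness of the HDL action, which fixes the anomalous dimension of the screening mass at all orders. The second is the running of the Landau parameters and of the power correction.

No direct five-loop calculation is available for comparison. The intermediate results do reproduce the four-loop single logarithm, satisfy both Fermi liquid relations, and agree with the known static two-loop self-energies.

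We have not determined the $\alpha_s^4\ln\alpha_s$ and $\alpha_s^4$ terms. Beyond five loops our NLL sum is complete only for two quark loops. Extending it requires the anomalous dimensions of $S_3$ and of the operators generated in Eq.~(\ref{dh}), which are again one-loop problems.

\end{document}
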